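\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bD}{\bar\Delta}
\newcommand{\best}{\overline{\pi}}
\newcommand{\worst}{\underline{\pi}}
\newcommand{\B}{\mathcal{B}}

\title{Mechanisms for the sale of a durable good\\ with more than two values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who can commit only to the current period's mechanism faces a buyer with a persistent private value. With two values, \citet{DS24} show that his equilibrium payoff is unique and equals what he earns by posting prices. For three values, I prove that equilibria exist and characterize their payoffs recursively. The two-value result survives the addition of a rare higher value exactly when the two-value game must end within two periods. Otherwise, every equilibrium earns strictly more than posted prices. The seller's payoff need not be unique, and at some priors every equilibrium earns strictly less than posted prices. For every discount factor and every compact set of at least three positive values, including an interval, an open set of priors admits no equilibrium in posted prices.
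\end{abstract}

\section{Introduction}

This paper studies the infinite-horizon game in which the seller of a durable good chooses a new mechanism in every period. \citet{DS24} solve it when the buyer has two possible values. Their Theorem 1 says that the seller has a unique equilibrium payoff, that mechanisms neither help nor hurt him relative to prices, and that the lowest type earns no rent. They leave richer type spaces open, and suggest in a footnote that posted prices might cease to be optimal with three values.

Theorem \ref{thm:three} treats three values. It establishes existence at every prior and finds the exact threshold at which a rare third value, above the other two, overturns posted prices. It also shows that each of the conclusions just listed can fail. The seller can do strictly better than with prices in \emph{every} equilibrium, and he can do strictly worse in \emph{every} equilibrium. His payoffs can fill an interval, and the lowest type can earn a rent. Theorem \ref{thm:general} treats arbitrary compact sets of positive values. The two-value payoff is approximately correct near any binary prior, but two is the largest number of values for which posted prices work at all priors.

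The main difficulty is that a deviating seller does not choose how the buyer responds. To show that an outcome is not an equilibrium, one needs a mechanism that is profitable under all responses, including those that lead to beliefs at which the equilibrium set is unknown. I first describe equilibrium payoffs by a recursion that separates what the seller can implement from what he can guarantee. I then bound the two through inequalities that hold at all beliefs.

\paragraph{Related Literature:}
The closest paper is \citet{DS24}, whose theorem I use as an input and whose virtual-surplus approach I follow. That rationing can help a durable-good seller is due to \citet{DG99}. \citet{DS22} show that it can beat posted prices with two periods and a continuum of values, in contrast to \citet{S06}, where the seller observes the buyer's report. In two-period models the continuation is a static monopoly problem, so the difficulty above is largely absent. \citet{BGS23} and \citet{LY22} overturn the Coasian outcome by changing the game, through dynamic contracts and a mediator respectively. I keep the game and change only the set of values.

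The recursion adapts the self-generation of \citet{APS90}, and uses public randomization in the manner of \citet{SZ90} and \citet{HRR95}. \citet{W26} proves existence in a related game in which the seller offers finite menus of bundles. The bootstrap in Lemma \ref{lem:floor} goes back to \citet{FLT85} and \citet{GSW86}, and a version of it also appears in \citet{W26}.

\paragraph{Organization}
Section \ref{sec:model} sets up the game and recalls two known results. Section \ref{sec:main} states the theorems. Section \ref{sec:aux} develops the recursion, and Section \ref{sec:proof} applies it. Section \ref{sec:concl} lists what remains open. The appendices contain the remaining proofs.

\section{Model}\label{sec:model}

\textbf{Primitives:} A seller has one unit, which is worthless to him. The buyer's value is private and fixed over time, and lies in a compact set $V\subset(0,\infty)$. Payoffs are quasilinear, and both players discount by $\delta\in(0,1)$. Unless stated otherwise, $V=\{v_1,v_2,v_3\}$ with $v_1<v_2<v_3$, and type $i$ is the buyer with value $v_i$. Put
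\[\Delta_1=v_2-v_1,\qquad \Delta_2=v_3-v_2,\qquad \bD=v_3-v_1.\]
I often describe a belief by a vector of masses $m$ with total $|m|$, typically $m=(1,y,z)$. The seller's payoff is then multiplied by $|m|$.

\textbf{Mechanisms and timing:} The game is the one denoted $G^\infty(\mu_0)$ by \citet{DS24}. Each period begins with a public random draw. The seller then offers a mechanism, which maps each input message in $V$ to a lottery over an output message in $\Delta(V)$, a trade decision, and an integrable transfer. The buyer either declines publicly, in which case there is no trade and no transfer, or sends an input message in private. The outcome of the lottery is public. Trade ends the game. A \emph{posted price} $p$ is the mechanism in which every input message yields trade at $p$.

\textbf{Solution concept:} Equilibrium means perfect Bayesian equilibrium. Both players optimize after every history, and beliefs follow Bayes' rule where possible after every mechanism. Payoffs are discounted sums of expected flows. As usual, continuation payoffs are taken to be finite and measurable, and to add up to the expected discounted surplus.\footnote{See \citet{DS22} for the formalities when $V$ is uncountable. In that case I use only the properties just listed, and only deviations to mechanisms that distinguish at most three classes of input messages.}

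\subsection{Two benchmarks}

Suppose first that the values are $v_1,v_2$, with masses $(1,y)$. Let $p_k=v_2-\delta^k\Delta_1$, $y_0=0$ and $\Pi_0(y)=v_1(1+y)$. For $k\ge1$, define $\Pi_k$ and $y_k$ by
\[\Pi_k(y)=(y-y_{k-1})p_k+\delta\Pi_{k-1}(y_{k-1}),\qquad \Pi_k(y_k)=\Pi_{k-1}(y_k).\]
Thus $\Pi_k$ is the revenue from the prices $p_k,\dots,p_0$. The difference $\Pi_{k+1}-\Pi_k$ has slope $(1-\delta)\delta^k\Delta_1$ and equals $-(1-\delta)\Pi_k(y_k)$ at $y_k$. Hence $y_{k+1}-y_k=\Pi_k(y_k)/(\delta^k\Delta_1)$ and $\Pi_{k+1}(y_{k+1})=v_2(y_{k+1}-y_k)$, so that
\begin{equation}\label{eq:thresholds}
y_1=v_1/\Delta_1,\qquad y_{k+1}-y_k=y_1(v_2/\Delta_1)^k\,\delta^{-k(k+1)/2}.
\end{equation}
Let $z_k$ be the corresponding thresholds for the pair $v_1,v_3$. In particular, $z_1=v_1/\bD<y_1$.

\begin{lemma}[\citealp{DS24}, Theorem 1]\label{lem:DS}
In the game with two values, let $y\in[y_k,y_{k+1})$. In every equilibrium the seller earns $\Pi_k(y)$ and the low type earns $0$. The high type earns $\delta^k\Delta_1$, except that her payoff ranges over $[\delta^k\Delta_1,\delta^{k-1}\Delta_1]$ when $y=y_k$ and $k\ge1$.
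\end{lemma}

The second benchmark is the game with prior $m=(1,y,z)$ in which the seller can only post prices. Let $v(r)$ equal $v_1$ for $r<1$, $v_2$ for $1\le r<1+y$, and $v_3$ otherwise.

\begin{lemma}[\citealp{FLT85,GSW86}; see also \citealp{ACD02}]\label{lem:price}
The seller's equilibrium payoff in the price game is $\Pi^P(m)=R(|m|)$, where $R$ and the nondecreasing function $\phi\le v_3$ are determined, upward from $r=0$, by
\[R(r)=\max_{r'\le r}\{(r-r')\phi(r')+\delta R(r')\},\qquad \phi(r)=(1-\delta)v(r)+\delta\phi(t(r)),\]
and $t(r)$ is the largest maximizer.
\end{lemma}

Let $y\in[y_k,y_{k+1})$. Below $1+y$ this system is the two-value one, so $R(1+y)=\Pi_k(y)$ and $\phi(1+y)=(1-\delta)v_3+\delta p_k$. Two consequences will be used:
\begin{align}
\Pi^P(1,y,z)&\le\Pi_k(y)+v_3z,\label{eq:P1}\\
\Pi^P(1,y,z)&=\Pi_k(y+z)\quad\text{if $y>0$ and $z$ is small.}\label{eq:P2}
\end{align}
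For \eqref{eq:P1}, consider the excess of $R(r)$ over $\Pi_k(y)+v_3(r-1-y)$ for $r\ge1+y$. It is nonpositive if $t(r)\le1+y$, and is otherwise at most $\delta$ times the excess at $t(r)$. For \eqref{eq:P2}, the best $r'<1+y$ yields $\Pi_k(y+z)$, while by \eqref{eq:P1} any other $r'$ yields at most $\delta\Pi_k(y)+v_3z$.

\section{Main result}\label{sec:main}

\paragraph{A premium for sure delivery:}
When $y>y_2$, the two-value seller leaves some type-2 buyers unserved in the first period, so that his next self does not cut the price to $v_1$. With two values it is immaterial whether these buyers randomize or are rationed. With a third value it matters. Type 3 is more eager than type 2, and she pays a premium to avoid rationing.

\paragraph{Sorting the buyers who wait:}
Since $v_3z_1<v_2y_1$, it is cheaper to keep tomorrow's price high by retaining type 3 than by retaining type 2. Near $(1,y_2,0)$, the best mechanism therefore creates two continuation markets, one with values $\{v_1,v_2\}$ and one with values $\{v_1,v_3\}$. This arrangement is fragile. If a few type-2 buyers enter the second market, its price drops to $v_1$, which justifies their entry.

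Let $\worst(m)$ and $\best(m)$ be the seller's lowest and highest equilibrium payoffs.

\begin{theorem}\label{thm:three}
Fix $0<v_1<v_2<v_3$, and write $m=(1,y,z)$. Parts (i)--(iv) hold for every $\delta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item An equilibrium exists at every prior. The equilibrium payoffs are those given by the recursion in Proposition \ref{prop:rec}, and the seller's fill the interval $[\worst,\best]$.
\item If $0<y<y_2$ and $z$ is small enough, then $\worst=\best=\Pi^P$. In every equilibrium, trading dates and expected discounted payments are those generated by the price $v_1$, by the price $p_1$ followed by $v_1$, or by a lottery between the two.
\item If $y\ge y_2$ and $z>0$ is small enough, then $\worst>\Pi^P$. No equilibrium opens with a posted price with positive probability.
\item If $y-y_2>0$ and $z>0$ are small enough, then $\Pi^P<\worst<\best$, and type 1 earns a positive rent in some equilibria. Moreover,
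\[\best=v_1|m|+(1-\delta)\big[(1+\delta)(\Delta_1(y+z)-v_1)-\theta v_1\big],\qquad
\theta=\frac{(1+\delta)(v_2y-\Delta_2z)+v_3z}{(1+\delta)\Delta_1y+\bD z}.\]
\item For every small enough $\delta$, there is a nonempty open set of priors on which $\best<\Pi^P$.
\item Let $t>0$, and let $s>t$ solve $s\log(v_3/\bD)+s^2/2=t\log(v_2/\Delta_1)+t^2/2$. There are priors $m_\delta$ such that
\[\limsup_{\delta\to1}\frac{\Pi^P(m_\delta)}{|m_\delta|}\le v_2-\Delta_1e^{-t}<v_2-\Delta_1e^{-s}\le\liminf_{\delta\to1}\frac{\best(m_\delta)}{|m_\delta|}.\]
\end{enumerate}
\end{theorem}

The idea behind part (v) is that the option to ration makes future selves more willing to serve type 2. Restraining them then becomes more expensive. Part (vi) shows that the gain from mechanisms need not be small. With values $(\varepsilon,1,1/\varepsilon)$ and $t=(\sqrt2-1)\varepsilon$, one has $s\sim\varepsilon$, and the ratio of the two bounds tends to $\sqrt2$ as $\varepsilon\to0$.

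\begin{theorem}\label{thm:general}
Fix $\delta\in(0,1)$ and a compact set of values $T\subset(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item If priors on $T$ converge weakly to a prior with two-point support, then any corresponding equilibrium payoffs of the seller converge to his payoff in Lemma \ref{lem:DS}.
\item If $T$ has at least three points, there is a nonempty weakly open set of priors at which no equilibrium opens with a posted price with positive probability.
\end{enumerate}
\end{theorem}

The open set in (ii) contains full-support priors, and priors with smooth positive densities when $T$ is an interval. The posted-price conclusion of \citet{DS24} therefore holds at all full-support priors if and only if there are at most two values.

\section{Auxiliary program: a recursion on beliefs and payoffs}\label{sec:aux}

Let $V$ have $n\in\{2,3\}$ elements. A \emph{state} is a triple $\xi=(\mu,u,\pi)$. Here $\mu$ is a belief, $u:V\to\mathbb R_+$ is convex with slopes in $[0,1]$, and $0\le\pi\le\mu\cdot(v-u)$. The set $Z$ of states is compact. A set $W\subseteq Z$ is \emph{admissible} if it is closed and contains a state with each belief.

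At any public history of any equilibrium, the seller's belief about the value, the buyer's value function and the seller's payoff form a state. Indeed, the value function is a supremum of functions $Qv-X$ with $Q\in[0,1]$, and it does not depend on past input messages. Call such triples \emph{equilibrium states}.

\paragraph{What the seller can implement:}
A finite measure $P$ on continuation states $\xi'=(\mu',u',\pi')\in W$ \emph{decomposes} $\xi$ on $W$ if the mass served today, $\kappa=\mu-\int\mu'\,dP$, is nonnegative and
\begin{align}
\mu_j(u_i-u_j)&\ge\kappa_j(v_i-v_j)+\delta\int\mu'_j(u'_i-u'_j)\,dP\quad\text{for all }i,j,\tag{IC}\label{eq:IC}\\
\pi+\mu\cdot u&=\kappa\cdot v+\delta\int(\pi'+\mu'\cdot u')\,dP.\tag{S}\label{eq:S}
\end{align}

\paragraph{What the seller can guarantee:}
Treat declining as message $0$, and let $J=\{0,\dots,n\}$. In a given mechanism, message $j$ has a trade probability $q_j$ and an expected transfer $x_j$. Call a public outcome without trade a \emph{signal}. Add up the laws of the signal under all messages, let $\ell\in\Delta(J)$ be the vector of their densities with respect to this sum, and let $\rho$ be the image of the sum under $\ell$. Under message $j$, the vector $\ell$ has law $\ell_j\rho(d\ell)$. Call $(q,x,\rho)$ the \emph{reduced form} of the mechanism.

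A \emph{response} in $W$ at belief $\mu$ consists of mixed messages $r_i\in\Delta(J)$ and a measure $\Lambda$ on $\Delta(J)\times W$ with first marginal $\rho$. With $L(\ell)=\sum_i\mu_i\,r_i\cdot\ell$, it must satisfy two conditions:
\begin{itemize}
\item Bayes' rule: $\mu_i\,r_i\cdot\ell=\mu'_iL(\ell)$ for all $i$, $\Lambda$-almost everywhere.
\item Optimality: $r_i$ maximizes $\sum_jr_{ij}w_{ij}$, where $w_{ij}=q_jv_i-x_j+\delta\int\ell_ju'_i\,d\Lambda$.
\end{itemize}
The seller's payoff is $\sum_i\mu_i\,r_i\cdot x+\delta\int L\pi'\,d\Lambda$.

\begin{lemma}\label{lem:resp}
Let $W$ be admissible. Responses exist, and they also exist if each $r_i$ is confined to, and optimal within, a nonempty compact convex subset of $\Delta(J)$. The set of responses has a closed graph in $(\mu,q,x,\rho)$. If a response pays the seller $\pi\ge0$, then the marginal of $L\,d\Lambda$ on $W$ decomposes $(\mu,u,\pi)$, where $u_i=\max_jw_{ij}$.
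\end{lemma}

Let $g_W(\mu)$ be the supremum, over mechanisms, of the seller's lowest payoff among responses in $W$. Define
\[\B(W)=\{(\mu,u,\pi)\in Z:\ (\mu,u,\pi)\text{ is decomposable on }W\text{ and }\pi\ge g_W(\mu)\}.\]

\begin{prop}\label{prop:rec}
The sets $\B^t(Z)$ decrease to an admissible set $E=\B(E)$, which is the set of equilibrium states. Each state in $E$ is the initial state of some equilibrium.
\end{prop}

For a fixed belief, \eqref{eq:IC} and \eqref{eq:S} are linear, so the sections of $E$ are convex. Both conditions are unaffected if a constant is added to $u$ and subtracted from $\pi$. Hence $\worst=g_E$, and every payoff in $[\worst,\best]$ is attained. This proves Theorem \ref{thm:three}(i). It also shows that type 1 can earn a rent whenever $\worst<\best$, and that
\[E^0=\{\xi\in E:u_1=0\}\]
is admissible. Finally, no state decomposable on $E$, and hence no response in $E$, pays the seller more than $\best$.

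\begin{prop}\label{prop:limit}
Let $T\supseteq V$ be compact. Suppose that equilibrium states of the game with values $T$ converge, weakly in $\mu$ and uniformly in $u$, to a state whose belief is concentrated on $V$. Then the restriction of the limit to $V$ lies in $E$. If in addition each of the seller's payoffs in the sequence is earned by opening with a posted price, then the limit payoff is that of a response in $E$ to a posted price.
\end{prop}

With $n=2$, Proposition \ref{prop:limit}, compactness and Lemma \ref{lem:DS} give Theorem \ref{thm:general}(i). Taking constant sequences shows that the restrictions in Lemma \ref{lem:DS} also hold in the three-value game, at any belief concentrated on two values.

\subsection{The virtual surplus}

Return to three values. Consider an equilibrium with masses $m$, and let $Q_j$ be type $j$'s discounted probability of trade. Define $\tau_j$, $D_j$, $\sigma_k$ and $G$ by
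\begin{gather*}
Q_j=1-(1-\delta)\tau_j,\qquad D_j=m_j\tau_j,\\
u_{k+1}-u_k=\Delta_k\big(1-(1-\delta)\sigma_k\big),\qquad \pi=v_1|m|+(1-\delta)G.
\end{gather*}
Thus $\tau_j$ is type $j$'s discounted number of periods of delay, and $D_j=\int(\mu'_j+\delta D'_j)\,dP$. Primes refer to the continuation. When a decomposition on $E$ is given abstractly, $D'$ refers to the equilibria constructed in Appendix \ref{app:A}.

Since $Q_j$ is a subgradient of $u$ at $v_j$,
\begin{equation}\label{eq:chain}
\tfrac1{1-\delta}\ge\tau_1\ge\sigma_1\ge\tau_2\ge\sigma_2\ge\tau_3\ge0.
\end{equation}
Let $e_k=v_k\sum_{j\ge k}m_j-v_1|m|$ be the static gain from charging $v_k$ instead of $v_1$. Revenue equals surplus minus rents, so
\begin{equation}\label{eq:G}
G+\tfrac{|m|u_1}{1-\delta}=\sigma_1\Delta_1(m_2+m_3)+\sigma_2\Delta_2m_3-v\cdot D.
\end{equation}
By \eqref{eq:chain}, the right side is at most the virtual surplus:
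\begin{equation}\label{eq:VS}
\begin{aligned}
G+\tfrac{|m|u_1}{1-\delta}&\le e_2\tau_1-(v_2m_2-\Delta_2m_3)\tau_2-v_3m_3\tau_3\\
&=e_2(\tau_1-\tau_2)+e_3(\tau_2-\tau_3)-v_1|m|\tau_3.
\end{aligned}
\end{equation}
For $m_j>0$, put $d_{jk}=m_j^{-1}\int\mu'_j(1+\delta\sigma'_k)\,dP$. Then \eqref{eq:IC} reads
\begin{equation}\label{eq:ICd}
\sum_{j\le k<i}\Delta_k(\sigma_k-d_{jk})\le0\quad(i>j),\qquad
\sum_{i\le k<j}\Delta_k(\sigma_k-d_{jk})\ge0\quad(i<j).
\end{equation}

\subsection{Properties of equilibrium states}

\begin{lemma}\label{lem:floor}
Every state in $E$ satisfies $G\ge\max\{0,e_2,e_3\}$.
\end{lemma}

\begin{proof}
The proof uses only that $E$ is admissible and $E=\B(E)$, and it applies equally to $n=2$. Normalize $|m|=1$, and let $b=\max_E(v_1-\pi)^+$. In any state, the highest type $i$ in the support has $v_i-u_i\ge\mu\cdot(v-u)\ge\pi\ge v_1-b$.

Post a price $p<(1-\delta)v_k+\delta(v_1-b)$. If the highest type that declines with positive probability were $i\ge k$, then $v_i-p\le\delta(v_i-v_1+b)$, which is false. So all types $i\ge k$ buy. Taking $k=1$ gives $b\le\delta b$, so $b=0$. For general $k$, let $p$ rise to its bound. Each lower type yields at least $\delta v_1$ on average, so $\pi\ge\delta v_1+(1-\delta)v_k\sum_{j\ge k}m_j$.
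\end{proof}

Let $X=\Delta_1m_2+\bD m_3-v_1m_1$. From $G\ge0$, \eqref{eq:G} and $\sigma_1\le\tau_1$,
\begin{equation}\label{eq:X}
v_2D_2+v_3D_3+(\tau_1-\sigma_2)\Delta_2m_3\le\tau_1X.
\end{equation}
Thus $X<0$ forces $\tau_1=0$. In every state, then, the mass of type 1 left unserved today is at most $(\Delta_1m_2+\bD m_3)/v_1$. Applying this in every period after the first and summing gives
\begin{equation}\label{eq:host}
v_1D_1\le v_1m_1+\delta(\Delta_1D_2+\bD D_3).
\end{equation}
In words, delaying type 1 beyond one period requires delaying higher types.

\begin{lemma}\label{lem:short}
(a) If $e_2<0$ and $e_3<0$, then $u_i=v_i-v_1$ for all $i$.

(b) Let $0<y<y_2$. At all beliefs near $(1,y,0)$, every equilibrium has $\tau_2=\tau_3=0$, $\tau_1\le1$, $u_1=0$ and $G=e_2^+$.
\end{lemma}

\begin{proof}
In (a), $G\ge0$ and \eqref{eq:VS} force $\tau=0$ and $u_1=0$. In (b), set $m_1=1$ and use \eqref{eq:host} to bound $\tau_1$ in \eqref{eq:VS}. This gives
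\[G+\tfrac{|m|u_1}{1-\delta}\le e_2^+-c_2(\tau_2-\tau_3)-c_3\tau_3,\]
where
\[c_2=v_2m_2-\Delta_2m_3-\frac{\delta e_2^+\Delta_1m_2}{v_1},\qquad
c_3=v_2(m_2+m_3)-\frac{\delta e_2^+(\Delta_1m_2+\bD m_3)}{v_1}.\]
By \eqref{eq:thresholds}, $\delta(\Delta_1y_2-v_1)=v_2y_1$. So $c_2$ and $c_3$ are positive at $(1,y,0)$, and hence nearby. Lemma \ref{lem:floor} and \eqref{eq:host} finish the proof.
\end{proof}

In case (b), \eqref{eq:G} and \eqref{eq:VS} give $\sigma_1=\tau_1$. This number is $0$ if $e_2<0$ and $1$ if $e_2>0$. Only type 1 can remain after the first period, and she then buys at once. Together with \eqref{eq:P2}, this proves Theorem \ref{thm:three}(ii).

\section{Proof of Theorems \ref{thm:three} and \ref{thm:general}: key steps}\label{sec:proof}

\subsection{A lower bound on the seller's payoff}

\begin{prop}\label{prop:ration}
Let $m=(1,y,z)$, $k\ge2$ and $y>y_{k-1}$. Put $f=y_{k-1}/y$ and $\bar c=f(1-\delta)\Delta_2$.
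\begin{enumerate}[label=(\alph*)]
\item If $z$ is small enough, then $\worst\ge\Pi_k(y+z)+\bar cz/2$.
\item If $k=2$, then $\worst\ge\Pi_2(y+z)+\bar cz$ for every $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $c=\bar c/2$ in (a), and any $c\in(0,\bar c)$ in (b). Let $p=p_k-\varepsilon>v_1$, with $0<\varepsilon<c$. The seller pays every participant $\varepsilon$ and offers the following menu. Message 1 yields no trade. Message 2 yields trade at $p$ with probability $1-f$. Message 3 yields trade at $p+c$. All participants who do not trade generate the same signal $Y$, and declining generates the signal $N$.

Fix a response in $E$, and let $u^Y$ and $u^N$ be the expected continuation payoffs. By convexity, the average continuation after a signal of positive probability is a state in $E$. The messages pay
\begin{align*}
w_{i0}&=\delta u_i^N,& w_{i2}&=\varepsilon+(1-f)(v_i-p)+f\delta u_i^Y,\\
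w_{i1}&=\varepsilon+\delta u_i^Y,& w_{i3}&=\varepsilon+v_i-p-c.
\end{align*}
Type 1 strictly prefers message 1 to messages 2 and 3. Let $\bar w=\varepsilon+v_2-p$.

\emph{Step 1: type 3 sends message 3.} Suppose that she sends some $j\ne3$ with positive probability. Since $w_{3j}-w_{2j}\le\Delta_2-\bar c$, type 2 earns at least $\bar w+\bar c-c>\bar w$. But $w_{23}<\bar w$ and $w_{22}=(1-f)\bar w+fw_{21}$, so type 2 uses only messages 0 and 1. The two signals therefore carry the entire masses of types 1 and 2. After any signal that type 2 reaches,
\begin{equation}\label{eq:toohigh}
\delta u'_2\ge\delta^k\Delta_1+\bar c-c.
\end{equation}

For (a), fix $\hat y\in(y_{k-1},y)$. One of the signals carries masses $\nu$ with $\nu_2-\hat y\nu_1\ge(y-\hat y)/2$ and $\nu_3\le z$. As $z\to0$, any limit of such continuation states lies in $E$, gives no weight to $v_3$, and has $\mu'_2\ge\hat y\mu'_1$. By Lemma \ref{lem:DS}, it has $u'_2\le\delta^{k-1}\Delta_1$. This contradicts \eqref{eq:toohigh} for small $z$, uniformly in $\varepsilon$.

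For (b), one of the signals has $\nu_2>y_1\nu_1$. The highest type $i$ that reaches it has $v_i-u'_i<p_1$. For $i=2$ this follows from \eqref{eq:toohigh}. For $i=3$, the opposite inequality would give $\delta u'_3\le v_3-p-(1-\delta)\Delta_2$. Every message leading to this signal would then pay her at most $\varepsilon+v_3-p-\bar c<w_{33}$, which is impossible.

Now put $\beta_j=(v_j-v_1-u'_j)/(1-\delta)$. Then $\beta_1\le0$ and $\beta_2\le\beta_i<\Delta_1$. Also $v_1D'_1\ge v_1\nu_1\sigma'_1\ge y_1\nu_1\beta_2$. Hence
\[G'=\nu\cdot\beta-v\cdot D'\le(\nu_2-y_1\nu_1)\beta_2+\nu_3\beta_3<\Delta_1(\nu_2+\nu_3-y_1\nu_1)=e'_2,\]
contrary to Lemma \ref{lem:floor}.

\emph{Step 2: types 1 and 2 send their own messages.} By Step 1, Lemma \ref{lem:DS} applies after each signal of positive probability. Nobody declines, because the lowest type to do so would earn $0<\varepsilon$. So type 1 sends message 1.

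Let $y'$ be the mass of type 2 at $Y$. If $y'>y_{k-1}$, then $\delta u_2^Y\le\delta^k\Delta_1<v_2-p$, so $w_{22}>w_{21}$ and $y'\le fy=y_{k-1}$. Therefore $y'\le y_{k-1}$. This gives $\delta u_2^Y\ge\delta^k\Delta_1$, so $w_{22}\ge\bar w-\varepsilon>w_{23}$. Since type 2 avoids message 3 and $y'\le fy$, she sends message 2.

Every response thus pays the seller $z(p+c)+(y-y_{k-1})p+\delta\Pi_{k-1}(y_{k-1})-\varepsilon|m|$. As $\varepsilon\to0$, this tends to $\Pi_k(y+z)+cz$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:three}(iii) and \ref{thm:general}(ii)]
Let $y\in[y_k,y_{k+1})$ with $k\ge2$, and let $z>0$ be small. Proposition \ref{prop:ration}(a) and \eqref{eq:P2} give $\worst>\Pi_k(y+z)=\Pi^P$. It remains to show that no response to a posted price pays more than $\Pi_k(y+z)$.

Suppose that type 1 or type 2 buys with positive probability. Then type 3 buys for sure, and buying is optimal for type 2. Relabeling type 3 as type 2 gives a response at $(1,y+z,0)$ with the same revenue, which is at most $\Pi_k(y+z)$. If instead only type 3 buys, revenue is at most $v_3z+\delta\max_{z'\le z}\best(1,y,z')$. Because $E$ is compact, this is below $\Pi_k(y)$ for small $z$.

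For Theorem \ref{thm:general}(ii), choose three points of $T$ and a prior $m$ on them as above. If the claim failed in every neighborhood of $m$, we could condition on the public draw and the posted price and apply Proposition \ref{prop:limit}. It would yield a response to a posted price at $m$ that pays at least $\worst(m)$, a contradiction.
\end{proof}

\subsection{The seller's best equilibrium}

Let $y-y_2>0$ and $z>0$ be small. Define two states, each with $u_1=0$ and $G=0$:
\[A:\ \text{masses }(1,y_1,0),\ \sigma=(1,0);\qquad B:\ \text{masses }(1,0,z_1),\ \sigma=(1,1).\]
Each is decomposed by serving the higher type today and type 1 tomorrow. Each pays the seller the amount in Lemma \ref{lem:DS}, so both lie in $E$.

Let $P^*$ send a mass $1-\alpha$ of type 1 to $A$ and a mass $\alpha$ to $B$. Type 2 then goes to $A$ with probability $f=(1-\alpha)y_1/y$, and type 3 goes to $B$ with probability $h=\alpha z_1/z$. Choose $\alpha$ so that $f=(1+\delta)h$. Since $\alpha\to0$ as $z\to0$,
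\[0<\alpha<h<f<1-\alpha.\]
Set $u_1=0$ and $\sigma=(1+\delta,f)$. The vectors $(d_{j1},d_{j2})$ for $j=1,2,3$ are
\[(1+\delta,\,1+\delta\alpha),\qquad((1+\delta)f,\,f),\qquad(f,\,f).\]
So \eqref{eq:ICd} holds, and type 2 is indifferent among all three reports. Let $\xi^*$ be the state that $P^*$ decomposes with these buyer payoffs.

To prove that $\xi^*$ is optimal, let $\theta$ and $\lambda$ solve
\begin{equation}\label{eq:mult}
\theta\Delta_1=v_2-(\Delta_2+\lambda)z/y,\qquad\theta\bD=v_3+(1+\delta)\lambda.
\end{equation}
This is the $\theta$ of Theorem \ref{thm:three}. For small $z$ we have $\lambda>0$ and $1<\theta<v_2/\Delta_1$. The next lemma, proved in Appendix \ref{app:B}, bounds the value of every possible continuation.

\begin{lemma}\label{lem:slack}
Let $c_0=(1-\delta)^2v_1/2$. Every equilibrium, at any masses $\nu$, satisfies
\[S:=\theta\Delta_1(\nu_2+\delta D_2)+v_3(\nu_3+\delta D_3)+\lambda\nu_3(1+\delta\sigma_2)-\theta v_1D_1\ \ge\ c_0(D_1-\nu_1)^+.\]
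Moreover, $S=0$ and $D_1=\nu_1$ hold together exactly at $A$ and $B$, up to scale.
\end{lemma}

Let $\eta=\delta e_2-\theta v_1$. It vanishes at $(1,y_2,0)$, and $0<\eta<c_0$ at the priors considered. Let $P$ be any decomposition on $E$ of a state at $m$. By \eqref{eq:ICd} and \eqref{eq:chain},
\begin{equation}\label{eq:threeIC}
\sigma_1\le\int(\mu'_1+\delta D'_1)\,dP,\qquad y\sigma_2\le\int(\mu'_2+\delta D'_2)\,dP,\qquad z\sigma_2\ge\int\mu'_3(1+\delta\sigma'_2)\,dP.
\end{equation}
By \eqref{eq:S}, identity \eqref{eq:G} holds with $D=\int(\mu'+\delta D')\,dP$. Add to it $\lambda$ times the slack in the third inequality, and then apply the first two. With Lemma \ref{lem:slack}, this gives
\[G+\tfrac{|m|u_1}{1-\delta}\le\int(e_2\mu'_1+\eta D'_1-S')\,dP\le(e_2+\eta)\int\mu'_1\,dP\le e_2+\eta.\]
So $G=e_2+\eta$ holds exactly when $u_1=0$, $\int\mu'_1\,dP=1$, $P$ is concentrated on $\{A,B\}$, and all of \eqref{eq:threeIC} binds. These conditions single out $\xi^*$ and $P^*$. This proves the formula for $\best$ in Theorem \ref{thm:three}(iv). It also shows that \emph{$P^*$ is the only decomposition that attains $\best$}.

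\subsection{The seller cannot guarantee his best payoff}

Suppose that $\worst=\best$. Then there are mechanisms $M^k$ under which every response in $E$ pays at least $\best-1/k$. When continuations lie in $E^0$, type 1's payoff from each message is fixed. We may therefore confine her to one optimal message. Along a subsequence, it is the same message $j_1$ for all $k$.

\paragraph{The limit mechanism:}
Take such a response to each $M^k$, and pass to a limit of $(q,\rho,r,\Lambda,u)$. The limit decomposition attains $\best$, so it is $P^*$. Hence almost every signal reached has the posterior of $A$ or of $B$. Type 1 reaches both kinds, type 2 only the first, and type 3 only the second.

Message $j_1$ leads to both kinds. So $j_1\neq0$, and types 2 and 3 do not use it. Nobody declines, since the resulting posterior would exclude $v_1$. Some message of type 2 leads to $A$, and type 3 cannot use it. Some message of type 3 leads to $B$, and type 2 cannot use it. There are only three input messages, so each type uses exactly one. Relabel them so that type $i$ sends $i$.

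The limit reduced form thus has two signals besides declining. Under messages $1,2,3$, signal $A$ has probabilities $(1-\alpha,f,0)$ and signal $B$ has probabilities $(\alpha,0,h)$. The transfers converge as well, because $w_{ii}=u_i$ for large $k$. Suppose that type 2's continuation payoffs in this reduced form are $\delta\Delta_1+a$ after $A$ and $\delta\Delta_1+b$ after $B$. Her indifference at $a=b=0$ gives
\begin{equation}\label{eq:w2}
w_{21}=\delta^2\Delta_1+\delta\big((1-\alpha)a+\alpha b\big),\qquad w_{22}=\delta^2\Delta_1+\delta fa,\qquad w_{23}=\delta^2\Delta_1+\delta hb.
\end{equation}

\paragraph{A second response:}
Fix $\gamma$ with $0<\gamma y<\alpha(y_1-z_1)$. By Lemma \ref{lem:resp}, each $M^k$ has a constrained response in $E^0$ in which type 1 sends message 1 and type 2 is confined to $r_{22}\le1-\gamma$.

Suppose that infinitely many of these were unconstrained responses. The previous argument would apply to them, so in the limit type 2 would use a single message, with no-trade probability $f$. Only message 2 qualifies, contrary to $r_{22}\le1-\gamma$.

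So for large $k$, message 2 is type 2's only optimal message. She sends it with probability $1-\gamma$ and otherwise uses second-best messages. Pass to a limit, in which $w_{22}\ge w_{21}$. There she does not decline. By Lemma \ref{lem:DS} declining would pay her $0$, whereas $w_{23}\ge\delta^2\Delta_1(1-h)>0$.

The masses at signal $B$ therefore satisfy
\[\nu_1=\alpha,\qquad0<\nu_2\le\gamma y,\qquad\nu_3\le hz=\alpha z_1.\]
These imply $e'_2<0$ and $e'_3<0$, so $b=(1-\delta)\Delta_1>0$ by Lemma \ref{lem:short}(a). The masses at signal $A$ are close to $(1,y_1,0)$, since $z$, $\alpha$ and $\gamma$ are small. So $a\ge0$ by Lemma \ref{lem:short}(b). As $1-\alpha>f$, \eqref{eq:w2} gives $w_{21}>w_{22}$, a contradiction.

This completes Theorem \ref{thm:three}(iv). Parts (v) and (vi) are proved in Appendix \ref{app:B}.

\section{Conclusions}\label{sec:concl}

The equivalence between mechanisms and prices at all priors is special to two values. A third value gives the seller a reason to ration and a reason to sort the buyers who wait, and it changes how his future selves behave.

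Several questions remain open. The recursion describes the three-value payoff set at every prior, but I solve it in closed form only on part of the simplex. With four or more values I do not prove existence. The obstacle is that transfers are public, so types that do not trade cannot always be charged different amounts without revealing information. The proof that $\worst<\best$ uses the fact that mechanisms in this game have three input messages, and I do not know whether the conclusion holds when the seller may use more. Finally, I do not know whether $\best/\Pi^P$ is bounded.

\appendix

\section{Omitted proofs from Section \ref{sec:aux}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:resp}]
Bayes' rule can be written as $\int\sum_i|\mu_i\,r_i\cdot\ell-\mu'_iL|\,d\Lambda=0$. This condition and optimality are both closed. For fixed $r$, the measures $\Lambda$ satisfying it form a compact convex set. The set is nonempty because $W$ has a Borel selection indexed by beliefs. For fixed $\Lambda$, the optimal $r$ also form a nonempty compact convex set. The Kakutani--Fan--Glicksberg theorem gives a response, with or without constraints.

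If type $j$ uses message $a$, then $u_i-u_j\ge w_{ia}-w_{ja}$. Multiplying by $\mu_jr_{ja}$, summing over $a$ and using Bayes' rule gives \eqref{eq:IC}, with $\kappa_j=\mu_j\,r_j\cdot q$. Transfers cancel in the sum of payoffs, which gives \eqref{eq:S} and hence $\pi\le\mu\cdot(v-u)$. Finally, $u$ is a maximum of convex functions with slopes in $[0,1]$, and $u_i\ge w_{i0}\ge0$.
\end{proof}

\subsection{The fixed point}

Let $W$ be admissible. The states decomposable on $W$ form a compact set. By Lemma \ref{lem:resp}, the lowest payoff from a fixed mechanism is lower semicontinuous in $\mu$. So is the supremum $g_W$, and hence $\B(W)$ is closed.

Offering no trade and no transfers shows that $g_W\ge0$. Take mechanisms whose lowest payoffs are nonnegative and approach $g_W(\mu)$. A limit of the states induced by their responses lies in $\B(W)$. So $\B(W)$ is admissible.

Enlarging $W$ adds decompositions and lowers $g_W$, so $\B$ is monotone. The sets $W_t=\B^t(Z)$ therefore decrease to an admissible set $E\supseteq\B(E)$. This set contains every admissible $W$ with $W\subseteq\B(W)$.

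Let $\xi\in E$. Its decompositions on $W_t$ form decreasing nonempty compact sets, so it has one on $E$. For each mechanism, the same is true of the responses in $W_t$ that pay at most $\pi$. Thus $E=\B(E)$.

The state $\omega$ with belief concentrated on $v_n$, $u=0$ and $\pi=v_n$ lies in $E$. It is decomposed by $P=0$, and no response pays more than $v_n$.

\subsection{Equilibrium states and their limits lie in $E$}

This subsection proves Proposition \ref{prop:limit}. The case $T=V$ shows that all equilibrium states lie in $E$.

States for $T$ are defined as for $V$, and they form a compact set by the Arzel\`a--Ascoli theorem. Let $K$ be the closure of the equilibrium states for $T$. Let $K_V$ consist of the restrictions to $V$ of those states in $K$ whose beliefs are concentrated on $V$. The set $W=K_V\cup E$ is admissible, so it suffices to show that $K_V\subseteq\B(W)$. Let equilibrium states $\xi^k$ converge to $\xi$, with $\mu(V)=1$.

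\emph{Decomposition.} Let $P^k$ be the law of the next state on the event of no trade. Then $\kappa^k=\mu^k-\int\mu'\,dP^k\ge0$, and \eqref{eq:S} holds. Any type $\hat v$ can imitate type $v$ for one period. So for every continuous $\psi\ge0$,
\begin{align*}
\int\psi(v)\big(u^k(\hat v)-u^k(v)\big)\,d\mu^k\ \ge{}&\int\psi(v)(\hat v-v)\,d\kappa^k\\
&+\delta\iint\psi(v)\big(u'(\hat v)-u'(v)\big)\,d\mu'\,dP^k.
\end{align*}
All these relations pass to a weak limit $P$ on $K$. Since $\int\mu'\,dP\le\mu$, almost every $\mu'$ is concentrated on $V$. So $\xi$ is decomposable on $K_V$.

\emph{Guarantee.} Fix a mechanism with $n$ input messages. It can be offered in the game with values $T$ by grouping messages. For some realization of the public draw, it pays the seller at most $\pi^k$. Let $\mu^k_a$ be the measure of types that then send $a\in J$. Let $\Lambda^k$ be the measure with first marginal $\rho$ that records the continuation state after each signal. Bayes' rule says that
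\[\textstyle\sum_a\ell_a\mu^k_a=\mu'\sum_a\ell_a\mu^k_a(T)\qquad\Lambda^k\text{-almost everywhere.}\]
Optimality says that $\mu^k_a$ is concentrated on types for which $a$ is best. The payoffs from each message converge uniformly in the type along a weakly convergent subsequence, so both conditions pass to the limit.

In the limit, $\mu'$ is concentrated on $V$ wherever $\sum_a\ell_a\mu_a(T)>0$. Elsewhere, replace the continuation by $\omega$. This leaves the payoffs of used messages unchanged and does not raise the others. Let types of probability zero choose any best message. The result is a response in $W$ that pays at most $\pi$. Hence $\pi\ge g_W(\mu)$.

The same limit argument applies to posted prices that vary with $k$, which gives the second claim. The prices are bounded below because $u^k$ is bounded. A price above $\max T+1$ can be replaced by $\max T+1$ without changing behavior.\qed

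\subsection{Every state in $E$ is an equilibrium state}

\paragraph{Decompositions with trade:}
Select for each $\xi\in E$ a decomposition $P_\xi$ on $E$ that maximizes $|\kappa|$. The selection can be taken Borel \citep[Proposition 7.33]{BS78}. I claim that $\kappa\ne0$.

Suppose not, and iterate the selection. Let $P_t$ be the law of the state after $t$ periods. Lemma \ref{lem:floor} gives $\pi>0$, so by \eqref{eq:S} there is a first $t\ge1$ with $\bar\kappa=\int\kappa\,dP_t\ne0$. Iterating \eqref{eq:IC} and \eqref{eq:S} shows that they hold for $(\bar\kappa,P_{t+1})$ once their right sides are multiplied by $\delta^t$.

Choose $a\in(0,1)$ with $a\delta^{-t}+(1-a)\delta=1$. Then $aP_{t+1}$, plus a point mass $1-a$ at $\xi$, decomposes $\xi$ and serves $a\bar\kappa\ne0$ today. This contradicts maximality.

\paragraph{The prescribed mechanism:}
Suppose that $\mu_j>0$. Message $j$ yields trade with probability $q_j=\kappa_j/\mu_j$. Otherwise the mechanism announces a state, drawn according to $P_j=(\mu'_j/\mu_j)P_\xi$. Output messages can encode states because $\Delta(V)$ is an uncountable Polish space. The required expected transfer is
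\[x_j=q_jv_j+\delta\int u'_j\,dP_j-u_j.\]
By \eqref{eq:IC}, message $j$ then gives each type $i$ at most $u_i$, with equality for $i=j$.

These transfers must be collected without revealing further information. Since $\kappa\ne0$ and $n\le3$, at most two of these messages have $q_j=0$. If there are two and they have the same $P_j$, then \eqref{eq:IC} forces the same $x_j$. If their laws differ, some event has different probabilities under them, and a transfer affine in its indicator matches both $x_j$. In every case, a transfer that depends only on the announced state delivers $x_j$ for all $j$ with $q_j=0$. For the other messages, adjust the transfer paid upon trade.

If $\mu_j=0$, let $q_j\in[0,1]$ be a subgradient of $u$ at $v_j$, and let $x_j=q_jv_j-u_j$. No trade after this message produces a reserved signal, which is followed by $\omega$. Declining is also followed by $\omega$.

Truthful participation is now optimal, and the announced belief obeys Bayes' rule. The seller earns $\pi$ by \eqref{eq:S}.

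\paragraph{Other mechanisms:}
After any other offer, select a response in $E$ that minimizes the seller's payoff. It pays at most $g_E(\mu)\le\pi$. The selection can again be taken Borel in the belief and the reduced form. Densities and disintegrations on Polish spaces have jointly measurable versions. So the next public draw can select the next state according to $\Lambda(\cdot\mid\ell)$.

After signals with $L(\ell)=0$, and on exceptional null sets, use $\omega$ instead. As before, this preserves optimality and the seller's payoff. Types of probability zero choose a best message. So does a buyer who participates when she should have declined.

These rules define strategies and beliefs as functions of the current state. Beliefs about past input messages follow Bayes' rule where possible and do not affect payoffs. The promised payoffs are bounded and satisfy the one-period accounting identities, so they are the actual payoffs. No one-period deviation is profitable. Iterating this inequality and discounting the bounded remainder rules out every other deviation. This completes the proof of Proposition \ref{prop:rec}.\qed

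\section{Omitted proofs from Section \ref{sec:proof}}\label{app:B}

\subsection{Proof of Lemma \ref{lem:slack}}

Let $\chi=\delta\lambda/(\theta\Delta_2)$. Since $\theta\Delta_1<v_3$, \eqref{eq:mult} gives $(1+\delta)\lambda<\theta\Delta_2$. Hence $\chi<\delta/(1+\delta)$ and $1-2\chi>(1-\delta)/2$. Also by \eqref{eq:mult},
\begin{equation}\label{eq:sub}
v_3\nu_3+\lambda\nu_3(1+\delta\sigma_2)=\theta\bD\nu_3-\theta\chi\Delta_2(1-\sigma_2)\nu_3.
\end{equation}
If $\nu_1=0$, then $D_1=0$ and $S>0$. Assume from now on that $\nu_1>0$.

\emph{Case 1: $\tau_1\le1$.} Bound $v_1D_1$ using \eqref{eq:G} and $G\ge0$. With \eqref{eq:sub}, this gives
\[S/\theta\ge(1-\sigma_1)\Delta_1(\nu_2+\nu_3)+(1-\chi)(1-\sigma_2)\Delta_2\nu_3+v_2D_2+v_3D_3\ge0.\]
Suppose that $S=0$ and $\tau_1=1$. Then $D_2=D_3=0$, $(1-\sigma_2)\nu_3=0$ and $\nu_2\sigma_2\le D_2=0$. So $\nu_2\nu_3=0$, and $S=0$ becomes $\Delta_1\nu_2+\bD\nu_3=v_1\nu_1$. The display then gives $\sigma_1=1$, and Lemma \ref{lem:DS} gives $u_1=0$ and $G=0$. The state is $A$ or $B$. Conversely, at $A$ and $B$, \eqref{eq:G} and \eqref{eq:chain} give $D=(\nu_1,0,0)$, and so $S=0$.

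\emph{Case 2: $\tau_1>1$.} By \eqref{eq:X}, $X\ge0$. By \eqref{eq:host} and \eqref{eq:X},
\[v_1(D_1-\nu_1)\le\tau_1X\le X/(1-\delta).\]
Since $\theta>1$, it suffices to prove $S\ge\theta(1-2\chi)X$.

Suppose first that $2X\le\Delta_2\nu_3$. Equations \eqref{eq:mult}, \eqref{eq:sub} and \eqref{eq:host} give
\[S/\theta\ge X-\chi\Delta_2\big[(1-\sigma_2)\nu_3+2D_3\big].\]
By \eqref{eq:X},
\[\Delta_2\big[(1-\sigma_2)\nu_3+2D_3\big]\le(1-\tau_1)\Delta_2\nu_3+2\tau_1X\le2X,\]
and the bound follows.

Suppose instead that $2X>\Delta_2\nu_3$, and let $P$ describe the first period of the equilibrium. Using $D=\int(\mu'+\delta D')\,dP$,
\begin{align*}
S-\delta\int S'\,dP&=\theta\Delta_1\nu_2+(v_3+\lambda)\nu_3-\theta v_1\int\mu'_1\,dP+\delta\lambda\Big[\nu_3\sigma_2-\int\mu'_3(1+\delta\sigma'_2)\,dP\Big]\\
&\ge\theta(X-\chi\Delta_2\nu_3)\ \ge\ \theta(1-2\chi)X,
\end{align*}
because the bracket is nonnegative by \eqref{eq:ICd}.

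Let $\underline S$ be the infimum of $S$ over all equilibria with total mass one. It is finite, and the cases above give $\underline S\ge\min\{0,\delta\underline S\}$. So $\underline S\ge0$, and the last display yields the required bound.\qed

\subsection{Proof of Theorem \ref{thm:three}(v)}

Let $\delta<1/2$ be small. The letter $C$ denotes constants that depend only on the values.

\paragraph{A bound on continuations:}
I claim that every equilibrium, at any masses $\nu$, satisfies
\begin{equation}\label{eq:room}
2D_2-\Delta_2\nu_3/v_2\le\nu_2+C(\delta\nu_1+\delta^2\nu_2).
\end{equation}
Let $e=\max\{0,e_2,e_3\}\le v_3(\nu_2+\nu_3)$, and note that $\tau_1-1\le2\delta$. Lemma \ref{lem:floor} and \eqref{eq:VS} give
\begin{equation}\label{eq:crude}
v_3D_3\le(e+v_1|\nu|)\tau_3\le2\delta e,\qquad(v_2\nu_2-\Delta_2\nu_3)\tau_2\le2\delta e_2^+.
\end{equation}
So $D_3\le2\delta(\nu_2+\nu_3)$ and $D_2\le C(\nu_3+\delta\nu_2)$. Applying the latter bound to next period's states yields
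\begin{equation}\label{eq:D2}
D_2\le\nu_2+C\delta(D_3+\delta\nu_2)\le\nu_2+C\delta^2(\nu_2+\nu_3).
\end{equation}
If $\Delta_2\nu_3\ge v_2\nu_2$, this gives \eqref{eq:room}, because for small $\delta$ the resulting bound on its left side decreases in $\nu_3$. If $\tau_2\le1/2$, then \eqref{eq:room} is immediate.

Otherwise $\tau_2>1/2$ and $\Delta_2\nu_3=(1-a)v_2\nu_2$ for some $a\in(0,1]$. By \eqref{eq:D2}, it suffices to show that $a\nu_2\le C(\delta\nu_1+\delta^2\nu_2)$. Here $e_2\le C\nu_2$. If $\nu_2\le4y_1\nu_1$, the second part of \eqref{eq:crude} gives $a\nu_2\le C\delta\nu_1$.

If $\nu_2>4y_1\nu_1$, Proposition \ref{prop:ration}(b) states that
\[G\ge(1+\delta)e_2-av_2y_1\nu_1.\]
This also holds when $\nu_1=0$, since then $\pi\ge v_2|\nu|$ by Lemma \ref{lem:DS}. On the other hand, \eqref{eq:VS} gives $G\le e_2/(1-\delta)-av_2D_2$. Therefore
\[av_2\nu_2/4\le av_2(D_2-y_1\nu_1)\le2\delta^2e_2,\]
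which proves \eqref{eq:room}.

\paragraph{The prior:}
Let $b=v_2v_3/\Delta_2$ and $y=2y_2$, and define $z$ by $\delta(\Delta_2z/y-v_2)=2b$. As $\delta\to0$, the numbers $y$, $z$ and $y_3$ have orders $\delta^{-1}$, $\delta^{-2}$ and $\delta^{-3}$. Put
\[H=(1+\delta+\delta^2+\delta^3)e_2+\Delta_2z-v_2y.\]
In \eqref{eq:VS}, use $D_2\le y+\delta\int D'_2\,dP$ and $D_3\ge\int\mu'_3\,dP$. By \eqref{eq:room}, every equilibrium satisfies
\[G\le\frac{e_2}{1-\delta}+\Delta_2z-v_2y+b\int\Big(2D'_2-\frac{\Delta_2\mu'_3}{v_2}\Big)dP\le H+by+o(1).\]

\paragraph{The price game:}
Let $z'=v_2(y-y_1/2)/\Delta_2$, so that $z'<z$ and $y+z'<y_3$. At $r=1+y+z'$, choices $r'<1+y$ yield at most $\Pi_2(y+z')$. The choice $r'=1+y$ exceeds this amount by
\[(1-\delta)\big[z'(v_3-p_2)-\Pi_2(y)\big]>0,\]
because $v_3-p_2>\Delta_2$ and $\Pi_2(y)\le v_2(y-y_1)+\delta v_2y_1$. Hence $\phi(1+y+z')\ge(1-\delta^2)v_3+\delta^2p_2$. Moving first to $1+y+z'$ and then to $1+y$ gives
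\[\Pi^P\ge z\big[(1-\delta^2)v_3+\delta^2p_2\big]-(1-\delta)v_3z'+\delta^2\Pi_2(y).\]
In the units of $G$, the right side equals
\[H+\delta(\Delta_2z-v_2y)-v_3z'-\delta^2v_2y_1=H+by+by_1/2-o(1).\]
So $\best<\Pi^P$ for small $\delta$. The inequality persists at nearby priors, because $\best$ is upper semicontinuous and the lower bound on $\Pi^P$ remains valid and is continuous.\qed

\subsection{Proof of Theorem \ref{thm:three}(vi)}

Let $k=\lfloor t/(1-\delta)\rfloor$ and $m_\delta=(1,y,z)=(1,y_k,(1-\delta)y_k)$. By \eqref{eq:P1}, $\Pi^P\le p_k(1+y)+v_3z$, which gives the first inequality.

Fix $s'\in(0,s)$, and let $K=\lfloor s'/(1-\delta)\rfloor$. By \eqref{eq:thresholds},
\[(1-\delta)\log y_k\to t\log(v_2/\Delta_1)+t^2/2,\qquad(1-\delta)\log z_K\to s'\log(v_3/\bD)+s'^2/2.\]
So $h=z_K/z$ is at most $(1-\delta)^2$ for $\delta$ near one. Put $f=h/(1-\delta)$.

Send all of type 1 and a fraction $h$ of type 3 to a state $\xi'\in E$ with masses $(1,0,z_K)$. By Lemma \ref{lem:DS} and convexity, $u'_1=0$ and $u'_2\le\delta^{K-1}\Delta_1$. Send a fraction $f$ of type 2 to a state concentrated on $v_2$, where she is served at once. Serve everybody else today.

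Set $u_1=0$, $\sigma_1=1+\delta\sigma'_1$ and $\sigma_2=f$. Then
\[d_{11}=\sigma_1,\qquad d_{12}\ge1\ge\sigma_2,\qquad d_{21}\le\tfrac f{1-\delta}\le1\le\sigma_1,\qquad d_{22}=\sigma_2,\qquad d_{31},d_{32}\le f.\]
So \eqref{eq:ICd} holds. Since $u_2=\delta u'_2\le\delta^K\Delta_1$ and $u_3\le\bD$, \eqref{eq:S} gives
\[\best\ge y\big[(1-f)v_2-\delta^K\Delta_1\big]-\bD z.\]
Divide by $|m_\delta|$, let $\delta\to1$, and then let $s'\to s$.\qed

\end{document}
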